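\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\g{\mathfrak{g}}
\newcommand\M{\mathfrak{M}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fr{\mathfrak{r}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fS{\mathfrak{S}}
\newcommand\lsl{\mathfrak{sl}}
\newcommand\cA{\mathcal{A}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bx{\mathbf{x}}
\newcommand\bs{\mathbf{s}}
\newcommand\ot{\otimes}
\newcommand\Ga{\Gamma}
\newcommand\la{\lambda}
\newcommand\pa{\partial}
\newcommand\ab{\mathrm{ab}}
\newcommand\rss{\mathrm{ss}}
\newcommand\rat{\mathrm{rat}}
\newcommand\rH{\mathrm{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
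\DeclareMathOperator{\maxSpec}{maxSpec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Higher extensions and explicit blocks\\ for equivariant map algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\M$ be the Lie algebra of maps from an affine scheme $X$ of finite type to a reductive Lie algebra $\g$ that are equivariant for a finite group $\Ga$. Neher and Savage reduced the first extension groups between irreducible finite-dimensional $\M$-modules to the case of a single point of $X$. We obtain such a reduction in every degree, in the form of a derived K\"unneth formula, with no hypothesis on $X$ or on the action. In particular, if two evaluation modules differ on $r$ orbits, then $\Ext^n$ vanishes for $n<r$, and $\Ext^r$ is a tensor product of $r$ first extension groups.

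When $X$ is a smooth curve and $\g$ is semisimple, we give a closed formula for all the groups $\Ext^n$, allowing arbitrary ramification. This covers twisted loop algebras and generalized Onsager algebras. Finally, for arbitrary $X$ and $\Ga$, we show that two irreducible modules lie in the same block exactly when their highest weights are congruent modulo an explicit lattice.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let a finite group $\Ga$ act on an affine scheme $X=\Spec A$ of finite type and on a finite-dimensional reductive Lie algebra $\g$, over an algebraically closed field $k$ of characteristic zero. The fixed points $\M=(\g\ot A)^\Ga$ form an \emph{equivariant map algebra}. Current algebras, twisted multiloop algebras and the Onsager algebra are examples. By \cite{NSS}, an irreducible finite-dimensional $\M$-module is the tensor product of a one-dimensional module and an \emph{evaluation module} $\bigotimes_x V_x$. Here $x$ runs over finitely many points, and $V_x$ is a module for the subalgebra $\g^x$ fixed by the stabilizer of $x$.

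Extending \cite{FM,CM,Kod}, Neher and Savage proved that $\Ext^1$ between irreducible evaluation modules vanishes if they differ on more than one orbit, and otherwise reduces to single points \cite[Th.~3.7]{NS}. Under a hypothesis called extension-locality, they expressed the blocks of the category of finite-dimensional modules through the sets of blocks at single points \cite[Th.~5.19]{NS}. Auger and Lau \cite{AL} then showed that this hypothesis always holds. The blocks at a single point were determined in these papers for free actions and for certain actions of a group of order two, but not in general.

Less is known in higher degrees. For $\Ga=\{1\}$, Boe, Drupieski, Macedo and Nakano \cite{BDMN} asked for a description of $\Ext^n$, and whether it is finite-dimensional. They reduced $\Ext^2$ to the cohomology of certain ideals, and computed it for $\lsl_2[t]$ and two points. For $\Ga=\{1\}$ and $X$ a smooth curve, all degrees are accessible through the work of Feigin \cite{Fei}, Teleman \cite{Tel}, and Fishel, Grojnowski and Teleman \cite[\S10]{FGT}. Hong and Kumar \cite{HoK} prove a related vanishing theorem for the positive part of a twisted affine algebra, and Khan \cite[\S6]{Khan} treats $\lsl_2[t]$-modules with disjoint supports.

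Our first main result (Theorem~\ref{theo:kunneth}) extends the reduction of Neher and Savage to all degrees, for every $X$ and $\Ga$. The complex computing $\Ext^\bullet_\M(V,V')$ is the derived tensor product, over the cochain algebra of $\M$, of the complexes computing $\Ext_\M^\bullet(V_x,V'_x)$. If $V$ and $V'$ differ at exactly $r$ points $x_1,\dots,x_r$, then
\[
 \Ext^n_\M(V,V')=0\quad(n<r),\qquad \Ext^r_\M(V,V')\cong\bigotimes_{i=1}^r\Ext^1_\M(V_{x_i},V'_{x_i}).
\]
We also prove extension-locality in all degrees (Theorem~\ref{theo:noneval}).

The second main result is a closed formula for every $\Ext^n$ when $X$ is a smooth curve and $\g$ is semisimple (Theorems~\ref{theo:trivial} and~\ref{theo:curve}). The group $\Ga$ may be nonabelian and may have fixed points. In particular, all these spaces are finite-dimensional. The case $\Ga=\{1\}$ recovers results of the works just cited. The third main result (Theorem~\ref{theo:blocks}) determines the blocks for all $X$ and $\Ga$. If $X$ is an irreducible variety of positive dimension with a faithful action, the blocks at $x$ are the integral weights of $\g^x$ modulo the restrictions of the roots of $\g$.

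Our main tool is the diagonal filtration of Gelfand and Fuks \cite[Ch.~2, \S4]{Fuks}. Hennion and Kapranov \cite{HeK} developed an algebraic version on smooth varieties using factorization algebras. We use an elementary version, relative to a finite set of points, that rests on the Artin--Rees lemma and needs no smoothness. It shows that the cochain algebra of $\M$ is flat over the cochain algebra of its completion at these points. For curves we combine it with the theorem of Garland and Lepowsky \cite{GL}. We do not obtain a closed formula in all degrees when $\dim X\ge2$; such a formula would have to include the full cohomology of $\lsl_2\ot k[s,t]$.

Section~\ref{sec:ema} recalls the irreducible modules and describes the completions of $\M$. Section~\ref{sec:supports} develops the filtration for any Lie algebra that is a finite module over a finitely generated commutative algebra. We apply it to $\M$ in Section~\ref{sec:ext} and treat curves in Section~\ref{sec:curves}. Blocks are determined in Section~\ref{sec:blocks}, and Section~\ref{sec:app} works out examples. An appendix contains the fact about tensor products needed for the blocks.

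\subsection*{Notation}
Tensor products and duals are over $k$ unless indicated otherwise. We write $X_\rat=\maxSpec A$, and $\fm_x$ for the maximal ideal of a point $x$. For a Lie algebra $L$, we put $L_\ab=L/[L,L]$ and let $k_\la$ be the one-dimensional module given by $\la\in L_\ab^*$. The Chevalley--Eilenberg cochain complex is $C(L,W)$, and $C(L)=C(L,k)$. Extensions are taken in the category of all $L$-modules, so $\Ext^n_L(V,V')=\rH^n(L,V^*\ot V')$ for finite-dimensional $V,V'$. For a reductive Lie algebra $\fr$, the semisimple part is $\fr_\rss$, and $V(\mu)$ is the irreducible module of highest weight $\mu$. The symmetric group is $\fS_q$, and ``dg'' means differential graded.

\section{Equivariant map algebras and their completions}\label{sec:ema}

Put $R=A^\Ga$ and $Y=\maxSpec R$. Then $R$ is a finitely generated algebra, and $\M$ is a Lie algebra over $R$ that is finitely generated as an $R$-module \cite[Lem.~3.2]{NS}. The points of $Y$ are the orbits in $X_\rat$. We write $\bar x$ for the orbit of $x$ and fix a set $X_0$ of orbit representatives.

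Let $\Ga_x$ be the stabilizer of $x$. The subalgebra $\g^x=\g^{\Ga_x}$ is reductive and acts semisimply on $\g$ \cite[VII, \S1.5, Prop.~14]{Bou}. For a finite set $\bx\subseteq X_0$, the evaluation map $\ev_\bx:\M\to\prod_{x\in\bx}\g^x$ is onto \cite[Cor.~4.6]{NSS}. An \emph{evaluation module} is the pullback along $\ev_\bx$ of a tensor product $\bigotimes_{x\in\bx}V_x$ of finite-dimensional $\g^x$-modules. It is irreducible if the $V_x$ are, and then it determines them. We may always enlarge $\bx$ by adding trivial factors.

\begin{prop}[{\cite[Cor.~5.4, Th.~5.5]{NSS}}]\label{prop:irred}
Every irreducible finite-dimensional $\M$-module has the form $k_\la\ot\bigotimes_{x\in X_0}V_x$, where $\la\in\M_\ab^*$ and the $V_x$ are irreducible $\g^x_\rss$-modules, almost all trivial. The module determines $\la$ and the isomorphism classes of the $V_x$.
\end{prop}

For $n\ge1$, let
\[
 \fl_{x,n}=(\g\ot A/\fm_x^n)^{\Ga_x}=\g^x\ltimes\fn_{x,n},\qquad \fn_{x,n}=(\g\ot\fm_x/\fm_x^n)^{\Ga_x}.
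\]
The ideal $\fn_{x,n}$ is finite-dimensional and nilpotent, and $\g^x$ acts semisimply on it.

\begin{lem}\label{lem:completion}
The quotients $\M/\fm_{\bar x}^n\M$ and $\fl_{x,n}$ of $\M$ form cofinal inverse systems.
\end{lem}

\begin{proof}
Averaging over $\Ga$ gives $\M/\fm_{\bar x}^n\M=(\g\ot A/\fm_{\bar x}^nA)^\Ga$. The Artinian ring $A/\fm_{\bar x}^nA$ is the product of its localizations at the points of the orbit, which $\Ga$ permutes transitively. So the quotient is $(\g\ot(A/\fm_{\bar x}^nA)_{\fm_x})^{\Ga_x}$. In $A_{\fm_x}$, the ideal generated by $\fm_{\bar x}$ contains a power of the maximal ideal.
\end{proof}

\section{Supports and Lie algebra cohomology}\label{sec:supports}

In this section $R$ is any finitely generated commutative $k$-algebra and $Y=\maxSpec R$. Let $T$ be a finitely generated $R^{\ot q}$-module, and let $Z\subseteq Y^q$ be closed, with ideal $J_Z$. A linear form on $T$ is \emph{supported on $Z$} if it kills $J_Z^nT$ for some $n$. These forms make up a subspace $T^*_Z\subseteq T^*$.

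A surjection $s:\{1,\dots,q\}\to\{1,\dots,q'\}$ gives a closed embedding $\iota_s:Y^{q'}\to Y^q$, $(y_j)\mapsto(y_{s(i)})$. It makes every $R^{\ot q'}$-module $T'$ into an $R^{\ot q}$-module. A \emph{differential operator along $s$} is a differential operator $T\to T'$ of $R^{\ot q}$-modules. We call a finite sum of such operators, for varying $s$, a \emph{local} map.

\begin{lem}\label{lem:support}
\begin{enumerate}
\item We have $T^*_Z\cap T^*_{Z'}=T^*_{Z\cap Z'}$ and $T^*_Z+T^*_{Z'}=T^*_{Z\cup Z'}$.
\item The functor $T\mapsto T^*/T^*_Z$ is exact on finitely generated modules, and it kills the modules whose support lies in $Z$.
\item The transpose of a differential operator along $s$ sends forms supported on $Z$ to forms supported on $\iota_s(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first equality follows from the Nullstellensatz. For the second, let a form kill $(J_ZJ_{Z'})^mT$. By Artin--Rees, $J_Z^nT\cap J_{Z'}^mT\subseteq(J_ZJ_{Z'})^mT$ for large $n$. A form killing the intersection of two subspaces is the sum of a form killing the first and a form killing the second. The other inclusion is clear.

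(b) Let $T_1\subseteq T$. By Artin--Rees, a form on $T_1$ killing $J_Z^mT_1$ kills $T_1\cap J_Z^nT$ for large $n$. It therefore extends to an element of $T^*_Z$. Hence $T\mapsto T^*_Z$ is exact, and so is $T\mapsto T^*/T^*_Z$. If the support of $T$ lies in $Z$, then $T_Z^*=T^*$.

(c) An operator of order at most $e$ maps $J^{n+e}T$ into $J^nT'$ for every ideal $J$.
\end{proof}

Let $F$ be a finitely generated graded $R$-module concentrated in positive degrees. Let $\Sigma(F)=\bigoplus_{q\ge0}\Sym^qF=k\oplus\Sigma^+(F)$ be its graded symmetric coalgebra \emph{over $k$}. A map between such coalgebras is \emph{local} if its components are induced by local maps between tensor powers. Suppose that $\Sigma(F)$ is a dg coalgebra with a local differential of degree $-1$. Its graded dual $C$ is a graded commutative dg algebra, whose elements are graded symmetric forms on the modules $F^{\ot q}$. The basic example is a Lie $R$-algebra $L$, finitely generated as a module and placed in degree one. Then $\Sigma(F)=\Lambda L$ is the Chevalley--Eilenberg chain complex, and $C=C(L)$.

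Fix a finite set $S\subseteq Y$. Let $Z_p\subseteq Y^q$ be the closed set of points with at most $p$ distinct coordinates outside $S$; in particular $Z_{-1}=\varnothing$. Let $C_p\subseteq C$ consist of the forms supported on $Z_p$. The maps $\iota_s$ do not change the set of coordinates of a point. So by Lemma~\ref{lem:support}(c) the $C_p$ are subcomplexes. They exhaust $C$, and they are modules over the dg subalgebra
\[
 \cA_S:=C_0=\textstyle\bigotimes_{y\in S}\cA_y,\qquad \cA_y:=\cA_{\{y\}}.
\]
The tensor decomposition is the Chinese remainder theorem.

Let $D_p$ be the complex of forms on $\Sigma^+(F)^{\ot p}$ whose component on $F^{\ot q_1}\ot\dots\ot F^{\ot q_p}$ is supported on the product $\Delta\cong Y^p$ of the $p$ small diagonals. Let $D_p'$ be the subcomplex of forms supported on $\Delta\cap Z_{p-1}$. This is the set of points of $Y^p$ with two equal coordinates or with a coordinate in $S$. Define
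\[
 \overline D_p=(D_p/D_p')_{\fS_p},
\]
where the subscript denotes coinvariants. Then $\overline D_0=k$, and $\overline D_p$ lies in degrees at least $p$.

\begin{prop}[The diagonal filtration]\label{prop:filtration}
There are isomorphisms of dg $\cA_S$-modules
\[
 C_p/C_{p-1}\cong\overline D_p\ot\cA_S,
\]
natural with respect to local morphisms of dg coalgebras.
\end{prop}

\begin{proof}
Transposing the iterated coproduct $\Sigma(F)\to\Sigma^+(F)^{\ot p}\ot\Sigma(F)$ gives a natural $\fS_p$-invariant map of dg $\cA_S$-modules $\mu:D_p\ot\cA_S\to C$. It is given by summing over shuffles. It takes values in $C_p$ and sends $D_p'\ot\cA_S$ into $C_{p-1}$. We show that the induced map is bijective.

Fix $q$ and put $T=F^{\ot q}$. Consider the functions $c:\{1,\dots,q\}\to\{0,\dots,p\}$ that take each of the values $1,\dots,p$. Define $\Delta_c\subseteq Y^q$ by the conditions
\[
 y_i\in S\ \text{ if }c(i)=0,\qquad y_i=y_j\ \text{ if }c(i)=c(j)\ne0.
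\]
Then $Z_p=Z_{p-1}\cup\bigcup_c\Delta_c$. A point of $\Delta_c\setminus Z_{p-1}$ determines $c$ up to the free action of $\fS_p$. Hence $\Delta_c\cap\Delta_{c'}\subseteq Z_{p-1}$ when $c,c'$ lie in different $\fS_p$-orbits. By Lemma~\ref{lem:support}(a), addition gives an isomorphism
\[
 \Big(\bigoplus_cN_c\Big)_{\fS_p}\cong T^*_{Z_p}/T^*_{Z_{p-1}},\qquad N_c=T^*_{\Delta_c}/T^*_{\Delta_c\cap Z_{p-1}}.
\]
Now take $\fS_q$-invariants, which is exact and commutes with $\fS_p$-coinvariants. The $\fS_q$-orbit of $c$ is determined by the numbers $q_j=|c^{-1}(j)|$, and its stabilizer is $H_c=\prod_j\fS_{q_j}$. Summation over shuffles identifies $\bigoplus N_c^{H_c}$, with one $c$ from each orbit, with $(\bigoplus_cN_c)^{\fS_q}$.

Finally, $\Delta_c=\Delta\times S^{q_0}$ and $\Delta_c\cap Z_{p-1}=(\Delta\cap Z_{p-1})\times S^{q_0}$. The quotient of $F^{\ot q_0}$ by a power of the ideal of $S^{q_0}$ is finite-dimensional. So a form supported on either product is a finite sum of tensor products of forms supported on the factors. Thus $N_c^{H_c}$ is the $(q_1,\dots,q_p,q_0)$-component of $(D_p/D_p')\ot\cA_S$. The resulting isomorphism is induced by $\mu$.
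\end{proof}

\begin{cor}[Flatness]\label{cor:flat}
The functor $C\ot_{\cA_S}-$ preserves quasi-isomorphisms of dg $\cA_S$-modules. If $\rH^n(N)=0$ for $n<d$, then $\rH^n(N)\to\rH^n(C\ot_{\cA_S}N)$ is bijective for $n\le d$.
\end{cor}

\begin{proof}
The quotients $C_p/C_{p-1}$ are free graded $\cA_S$-modules, so the filtration splits if we forget differentials. Hence $C\ot_{\cA_S}N$ is the union of subcomplexes with successive quotients $\overline D_p\ot N$, starting with $N$. This proves the first claim. For $p\ge1$, the complex $\overline D_p\ot N$ has no cohomology in degrees $\le d$, which proves the second.
\end{proof}

For the rest of the section, $L$ is a Lie $R$-algebra that is finitely generated as an $R$-module. A finite-dimensional $L$-module $W$ is \emph{supported at $y$} if $\fm_y^nL$ kills it for some $n$. In that case put
\[
 C_y(W)=\varinjlim_nC(L/\fm_y^nL,W),
\]
and denote the cohomology of this complex by $\rH_y^\bullet(W)$. Note that $C_y(k)=\cA_y$.

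\begin{theo}[From local to global]\label{theo:local-global}
Let $W=\bigotimes_{y\in S}W_y$, where $W_y$ is supported at $y$.
\begin{enumerate}
\item The cup product induces a quasi-isomorphism from the derived tensor product over $C(L)$ of the complexes $C(L,W_y)$, $y\in S$, to $C(L,W)$.
\item Let $d_y$ be the least degree in which $\rH_y^\bullet(W_y)$ is nonzero, or $\infty$ if there is none. Put $d=\sum d_y$. Then $\rH^n(L,W)=0$ for $n<d$. If $d<\infty$, then
\[
 \rH^d(L,W)\cong\bigotimes_{y\in S}\rH_y^{d_y}(W_y)\cong\bigotimes_{y\in S}\rH^{d_y}(L,W_y).
\]
\item If each $\rH_y^\bullet(W_y)$ is a free $\rH_y^\bullet(k)$-module on a graded space $B_y$, then
\[
 \rH^\bullet(L,W)\cong\rH^\bullet(L,k)\ot\bigotimes_{y\in S}B_y
\]
as $\rH^\bullet(L,k)$-modules.
\end{enumerate}
\end{theo}

\begin{proof}
Put $N=\bigotimes_yC_y(W_y)$, a dg $\cA_S$-module with underlying graded module $\cA_S\ot W$. Since $W$ is finite-dimensional,
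\begin{equation}\label{eq:basechange}
 C(L,W)=C(L)\ot_{\cA_S}N.
\end{equation}
Part (b) follows from Corollary~\ref{cor:flat}, applied to $S$ and to each $\{y\}$, and the K\"unneth formula over $k$.

Choose semifree resolutions $P_y\to C_y(W_y)$ over $\cA_y$. By Corollary~\ref{cor:flat} and \eqref{eq:basechange} for $\{y\}$, the module $C(L)\ot_{\cA_y}P_y$ is a semifree resolution of $C(L,W_y)$ over $C(L)$. The tensor product of these resolutions over $C(L)$ is $C(L)\ot_{\cA_S}\bigotimes_yP_y$. Since $\bigotimes_yP_y\to N$ is a quasi-isomorphism, Corollary~\ref{cor:flat} and \eqref{eq:basechange} give (a). In case (c), choose cocycles representing a basis of $B_y$. We may then take $P_y=\cA_y\ot B_y$, with zero differential on $B_y$.
\end{proof}

The following criterion will handle modules that are not supported on a finite set.

\begin{prop}\label{prop:vanishing}
Let $N$ be a finite-dimensional $L$-module and $z\in L$. Suppose that, for every finite set $S\subseteq Y$, some $u\in Rz$ acts invertibly on $N$ and nilpotently on $L/\fm_yL$ for all $y\in S$. Then $\rH^\bullet(L,N)=0$.
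\end{prop}

\begin{proof}
We have $\rH^n(L,N)=\rH_n(L,N^*)^*$, and $N^*$ also satisfies the hypothesis. So it suffices to show that the hypothesis forces $\rH_\bullet(L,N)=0$.

The subalgebra $\fa=Rz$ is abelian. Its Hochschild--Serre spectral sequence has first page $\rH_j(\fa,\Lambda^p(L/\fa)\ot N)$. The coefficient module is a direct summand of $T=(L/\fa)^{\ot p}\ot N$. This is a finitely generated $R^{\ot p}$-module on which $\fa$ acts $R^{\ot p}$-linearly.

Let $\fm$ be the maximal ideal of a point $(y_1,\dots,y_p)$, and choose $u$ for the set $\{y_1,\dots,y_p\}$. On $T/\fm T$, the element $u$ acts as the sum of an invertible operator and a nilpotent operator commuting with it. By Nakayama's lemma, $u$ is surjective on $T_\fm$, hence bijective. Since $\fa$ is abelian, $u$ acts bijectively on $\rH_\bullet(\fa,T_\fm)=\rH_\bullet(\fa,T)_\fm$. It also acts by zero, because $u\in\fa$. Thus every localization of $\rH_\bullet(\fa,T)$ vanishes.
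\end{proof}

\section{Higher extensions for equivariant map algebras}\label{sec:ext}

We return to $\M$ and $R=A^\Ga$. The degree one case of the next theorem is the extension-locality theorem of Auger and Lau \cite[\S3]{AL}.

\begin{theo}[Non-evaluation modules]\label{theo:noneval}
If $W$ is an evaluation module and $k_\la$ is not, then $\rH^n(\M,W\ot k_\la)=0$ for all $n$.
\end{theo}

\begin{proof}
We first find $z\in\M$ with the following property: for each finite $S\subseteq Y$, some $u\in Rz$ vanishes at all points over $S$ and satisfies $\la(u)\ne0$.

Suppose that $\la(J\M)\ne0$ for every ideal $J\subseteq R$ of finite codimension. Since $\M$ is finitely generated over $R$, one of its generators $z$ satisfies $\la(Jz)\ne0$ for all such $J$. Taking for $J$ the ideal of $S$ gives the property.

Otherwise $\la(J\M)=0$ for some $J$ of finite codimension, with zero set $S_0$. As $k_\la$ is not an evaluation module, some $z$ vanishes over $S_0$ and has $\la(z)\ne0$. Given $S$, choose $f\in1+J$ vanishing on $S\setminus S_0$, and take $u=fz$.

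Now enlarge $S$ to contain the orbits at which $W$ is evaluated. Then $u$ acts on $W\ot k_\la$ by the nonzero scalar $\la(u)$. For $y\in S$ we have $u\in\g\ot\sqrt{\fm_yA}$, so $u$ acts nilpotently on $\M/\fm_y\M$. Proposition~\ref{prop:vanishing} applies.
\end{proof}

Let $k_\la\ot V$ and $k_{\la'}\ot V'$ be irreducible, with $V,V'$ evaluation modules. If $k_{\la'-\la}$ is not an evaluation module, all extension groups between them vanish by Theorem~\ref{theo:noneval}. Otherwise, tensoring with $k_{-\la}$ turns both into evaluation modules and does not change $\Ext^\bullet$. The following theorem therefore covers all remaining cases.

\begin{theo}[K\"unneth formula]\label{theo:kunneth}
Let $V=\bigotimes_{x\in\bx}V_x$ and $V'=\bigotimes_{x\in\bx}V'_x$ be irreducible evaluation modules.
\begin{enumerate}
\item The complex $C(\M,V^*\ot V')$ is quasi-isomorphic to the derived tensor product over $C(\M)$ of the complexes $C(\M,V_x^*\ot V'_x)$, $x\in\bx$.
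\item Let $d_x$ be the least degree in which $\Ext_\M^\bullet(V_x,V'_x)$ is nonzero, or $\infty$ if there is none. Put $d=\sum d_x$. Then $\Ext^n_\M(V,V')=0$ for $n<d$. If $d<\infty$, then
\[
 \Ext^d_\M(V,V')\cong\bigotimes_{x\in\bx}\Ext_\M^{d_x}(V_x,V'_x)\ne0.
\]
\item If $V_x\not\cong V'_x$ for exactly $r$ points $x_1,\dots,x_r$, then $\Ext^n_\M(V,V')=0$ for $n<r$, and
\[
 \Ext^r_\M(V,V')\cong\bigotimes_{i=1}^r\Ext^1_\M(V_{x_i},V'_{x_i}).
\]
\end{enumerate}
\end{theo}

\begin{proof}
Apply Theorem~\ref{theo:local-global} to the modules $V_x^*\ot V'_x$, which are supported at the distinct points $\bar x$. The one-point case of Theorem~\ref{theo:local-global}(b) shows that the two definitions of $d_x$ agree. This gives (a) and (b). By Schur's lemma, $d_x=0$ exactly when $V_x\cong V'_x$, and then $\Ext_\M^0(V_x,V'_x)=k$. So $d\ge r$, with equality exactly when every $d_{x_i}$ is $1$. Now (c) follows from (b).
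\end{proof}

\begin{rem}
Parts (a) and (b) of \cite[Th.~3.7]{NS} are the degree one statements in (c). Part (c) of that theorem follows by splitting the trivial summand off each $V_x^*\ot V_x$. Our proof uses only that $\M$ is a finite $R$-module. It therefore applies equally to nonreductive $\g$ and to the twisted current algebras of \cite{AL}.
\end{rem}

The local terms are described by a standard Hochschild--Serre argument. For a semisimple finite-dimensional $\g^x$-module $W$, put
\[
 B_x^j(W)=\varinjlim_n\Hom_{\g^x}(\rH_j(\fn_{x,n},k),W).
\]

\begin{lem}\label{lem:local}
We have $\rH^\bullet_{\bar x}(W)\cong\rH^\bullet(\g^x,k)\ot B_x^\bullet(W)$ as $\rH^\bullet(\g^x,k)$-modules. In particular, for irreducible $\g^x$-modules $V_x\not\cong V'_x$,
\begin{equation}\label{eq:ext1}
 \Ext^1_\M(V_x,V'_x)\cong\varinjlim_n\Hom_{\g^x}((\fn_{x,n})_\ab\ot V_x,V'_x),
\end{equation}
and the transition maps are injective.
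\end{lem}

\begin{proof}
The complex $C(\fl_{x,n},W)$ is the total complex of $C(\g^x,C(\fn_{x,n},W))$. The inner complex consists of semisimple $\g^x$-modules. It is thus the direct sum of its invariants and a complex with no trivial constituent. A reductive Lie algebra has zero cohomology with coefficients in a nontrivial irreducible finite-dimensional module \cite[Th.~10]{HS}. So the inclusion of $C(\g^x)\ot C(\fn_{x,n},W)^{\g^x}$ is a quasi-isomorphism. Pass to the limit using Lemma~\ref{lem:completion}.

For $W=V_x^*\ot V'_x$ we have $B_x^0(W)=0$, and \eqref{eq:ext1} follows from Theorem~\ref{theo:local-global}(b). The transition maps are injective because $\fn_{x,n+1}\to\fn_{x,n}$ is onto.
\end{proof}

\section{Smooth curves}\label{sec:curves}

In this section $X$ is a connected smooth affine curve and $\g$ is semisimple. We assume that $\Ga$ acts faithfully on $X$. This loses nothing, since we may replace $\g$ by the fixed points of the kernel, provided these are semisimple. Each $\Ga_x$ is then cyclic and acts faithfully on $\fm_x/\fm_x^2$. Choose a local coordinate $t$ at $x$ that is an eigenvector for $\Ga_x$, and put $\fn_x=(\g\ot tk[t])^{\Ga_x}$.

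The algebra $(\g\ot k[t^{\pm1}])^{\Ga_x}$ is a product of twisted loop algebras of simple Lie algebras, one for each $\Ga_x$-orbit of simple ideals of $\g$. By \cite[Th.~8.5]{Kac}, each factor is the derived algebra of an affine Kac--Moody algebra modulo its center, and the grading by powers of $t$ is defined by nonnegative integers attached to the simple roots. After applying the Chevalley involution, $\fn_x$ becomes the negative nilradical of a standard parabolic subalgebra, and $\g^x$ corresponds to its Levi factor.

Let $\mathcal W_x$ be the product of the Weyl groups of these affine algebras. Let $\mathcal W_x^1$ be the set of shortest representatives of the cosets in $\mathcal W(\g^x)\backslash\mathcal W_x$, where $\mathcal W(\g^x)$ is the Weyl group of $\g^x$. With $\rho$ the affine Weyl vector, let $\mu_w$ be the restriction of $w\rho-\rho$ to the Cartan subalgebra of $\g^x$. The theorem of Garland and Lepowsky \cite[Th.~8.6]{GL} states that
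\begin{equation}\label{eq:GL}
 \rH_j(\fn_x,k)\cong\bigoplus_{w\in\mathcal W_x^1,\ \ell(w)=j}V(\mu_w)
\end{equation}
as $\g^x$-modules. These results hold over $k$, since the data descend to a subfield that embeds in $\mathbb C$.

\begin{lem}\label{lem:GL}
We have $B_x^j(W)=\Hom_{\g^x}(\rH_j(\fn_x,k),W)$. The weights $\mu_w$ are distinct, and $\rH^\bullet_{\bar x}(k)=\rH^\bullet(\g^x,k)$.
\end{lem}

\begin{proof}
The map $\fn_x\to\fn_{x,n}$ is bijective in $t$-degrees below $n$, and $\rH_j(\fn_x,k)$ is finite-dimensional. This gives the first claim. For the second we may consider one affine factor, with null root $\delta$. If $\mu_w=\mu_{w'}$, then $w\rho=w'\rho+a\delta$ for some $a$. Comparing norms gives $2a(\rho,\delta)=0$, so $a=0$ and $w=w'$. In particular $B_x^j(k)=0$ for $j>0$, and Lemma~\ref{lem:local} gives the last claim.
\end{proof}

It remains to find $\rH^\bullet(\M,k)$. We recall Koszul's description of the cohomology of a reductive Lie algebra $\fr$ \cite{Kos}. It is the exterior algebra on the space of primitive invariant forms. This space has a basis in degrees $2m_i+1$, where the $m_i$ are the exponents of $\fr$. Primitive forms restrict to primitive forms on reductive subalgebras.

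Let $E(\fr)$ be the dual of the space of primitive forms, and let $\pi_\fr:\Lambda^+\fr\to E(\fr)$ be the natural surjection. It kills boundaries and commutes with automorphisms. Put $E=E(\g)$, $E_x=E(\g^x)$ and $\pi=\pi_\g$. The transpose of restriction is a map $\beta_x:E_x\to E^{\Ga_x}$ such that $\beta_x\pi_{\g^x}=\pi$ on $\Lambda^+\g^x$.

Let $\bs\subseteq X_0$ be the finite set of points with nontrivial stabilizer. Define
\[
 \theta:E^\Ga\oplus\bigoplus_{x\in\bs}E_x\to\bigoplus_{x\in\bs}E^{\Ga_x},\qquad (e,(e_x))\mapsto(e-\beta_xe_x)_x,
\]
and put
\[
 K=\Ker\theta,\qquad N=\Coker\theta\oplus(E\ot\rH^1_{\mathrm{dR}}(X))^\Ga.
\]
These are finite-dimensional spaces, graded in odd degrees by the gradings of $E$ and the $E_x$.

\begin{theo}[Trivial coefficients]\label{theo:trivial}
The algebra $\rH^\bullet(\M,k)$ is free graded commutative. For each odd $j$, it has $\dim K_j$ generators of degree $j$ and $\dim N_j$ generators of degree $j-1$. Its Poincar\'e series is therefore
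\[
 h_\M(v)=\prod_{j\text{ odd}}(1+v^j)^{\dim K_j}\,(1-v^{j-1})^{-\dim N_j}.
\]
\end{theo}

\begin{proof}
We compare $\Lambda\M$ with the symmetric coalgebra on a two-term complex. We apply Section~\ref{sec:supports} with $S$ the image of $\bs$ in $Y$.

\emph{Step 1: the complex.} Let $\Omega=\Omega^1_{A/k}$, and define $G=G^0\oplus G^1$ by
\[
 G^0=\Big\{(f,(e_x))\in(E\ot A)^\Ga\oplus\bigoplus_{x\in\bs}E_x: f(x)=\beta_xe_x\Big\},\qquad G^1=(E\ot\Omega)^\Ga.
\]
We grade $G^0$ by the gradings of $E$ and the $E_x$, and we place $E_j\ot\Omega$ in degree $j-1$. Since $E$ lies in degrees at least $3$, the graded module $G$ lies in positive degrees. It is finitely generated over $R$, which acts on $E_x$ by evaluation. The differential $d(f,(e_x))=df$ is a differential operator of order at most one.

There is an exact sequence of complexes
\[
 0\to G\to\big[(E\ot A)^\Ga\xrightarrow{d}(E\ot\Omega)^\Ga\big]\oplus\bigoplus_{x\in\bs}E_x\to\bigoplus_{x\in\bs}E^{\Ga_x}\to0.
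\]
Its homology sequence shows that $\rH_j(G)\cong K_j$ and $\rH_{j-1}(G)\cong N_j$ for odd $j$. The homology of $\Sigma(G)$ is $\Sigma(\rH_\bullet(G))$. It thus suffices to construct a quasi-isomorphism of dg coalgebras $\Phi:\Lambda\M\to\Sigma(G)$.

\emph{Step 2: the comparison map.} We use the first step of transgression; compare the cocycles in \cite{FGT}. Write $\pa$ for Chevalley--Eilenberg boundary maps. Let $\Theta$ be the part of degree one in $\epsilon$ of the chain complex of $\g\ot k[\epsilon]/(\epsilon^2)$. Setting $\epsilon=1$ gives a chain map $m:\Theta\to\Lambda^+\g$. Up to a shift, $\Theta$ computes $\rH_\bullet(\g,\g)=0$. So there is a $\Ga$-equivariant map $\eta:\Theta\to\Theta$ of degree one with $\pa\eta+\eta\pa=1$.

Define maps on $\Lambda^+(\g\ot A)$ by
\begin{align*}
 \varphi_0(u_1a_1\wedge\dots\wedge u_na_n)&=\pi(u_1\wedge\dots\wedge u_n)\ot a_1\cdots a_n,\\
 \kappa(u_1a_1\wedge\dots\wedge u_na_n)&=\sum_i(u_1\wedge\dots\wedge\epsilon u_i\wedge\dots\wedge u_n)\ot a_1\cdots da_i\cdots a_n,
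\end{align*}
and put $\varphi_1=\pi m\eta\kappa$. By the Leibniz rule, $\kappa$ is a chain map to $\Theta\ot\Omega$, and $d\varphi_0=\pi m\kappa$. Since $\pi\pa=0$, we get $\varphi_0\pa=0$ and
\[
 d\varphi_0=\pi m(\pa\eta+\eta\pa)\kappa=\varphi_1\pa.
\]
All these maps are equivariant. Thus $\varphi_0$, the maps $\pi_{\g^x}\circ\Lambda\ev_x$ for $x\in\bs$, and $\varphi_1$ together form a chain map $\varphi:\Lambda^+\M\to G$. Its $G^0$-component is $R$-multilinear, and its $G^1$-component has order at most one.

Let $\Phi:\Lambda\M\to\Sigma(G)$ be the unique coalgebra map whose projection to $G$ is $\varphi$. It is a chain map. It is local, since its components are sums of tensor products of components of $\varphi$. By Proposition~\ref{prop:filtration}, it suffices to prove that $\Phi$ induces quasi-isomorphisms on each $\cA_y$ and each $\overline D_p$.

\emph{Step 3: one point.} Fix $x\in X_\rat$. Apply Steps 1 and 2, with the same $\eta$, to the affine line with coordinate $t$ and group $\Ga_x$. We obtain a map
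\[
 \Phi_x:\Lambda\big((\g\ot k[t])^{\Ga_x}\big)\to\Sigma(G_x).
\]
It preserves the weight grading in which $t$ and $dt$ have weight one. Its restricted dual is the map induced by $\Phi$ on $\cA_{\bar x}$, because that map depends only on completions at $x$.

In weight zero, $\Phi_x$ is the map $\Lambda\g^x\to\Lambda E_x$, a quasi-isomorphism by Koszul's theorem. In positive weights the source is acyclic by Lemma~\ref{lem:GL}. So is the target, because $d:G_x^0\to G_x^1$ is bijective in positive weights. Hence $\Phi_x$ is a quasi-isomorphism, which settles the case of $\cA_{\bar x}$.

\emph{Step 4: one diagonal.} Let $T$ be $\M^{\ot q}$ or a tensor product of $q$ factors $G^0$ and $G^1$, where $q\ge1$. Let $a$ be the number of factors $G^1$, and let $J\subseteq R^{\ot q}$ be the ideal of the small diagonal. Filter $T$ by $T(i)=J^{\max(i-a,0)}T$. This gives filtrations on $\Lambda^+\M$ and $\Sigma^+(G)$.

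A component of $\pa$, $d$ or $\Phi$ that raises $a$ by $b$ is a differential operator of order at most $b$. It therefore preserves the filtrations. Its commutator with an element of $R^{\ot q}$ has smaller order, so raises the filtration degree. Consequently
\[
 \gr\Phi:\gr\Lambda^+\M\to\gr\Sigma^+(G)
\]
is a map of complexes of modules over $R^{\ot q}/J=R$. We claim that it is a quasi-isomorphism over $U=Y\setminus S$.

Over $U$, both sides are vector bundles in each degree and filtration degree. The complexes are bounded below, so by Nakayama's lemma it suffices to check fibers. Let $\bar x\in U$. Then $\Ga_x=\{1\}$, and the completions of $\M$, $G^0$, $G^1$ at $\bar x$ are $\g[[t]]$, $E[[t]]$, $E[[t]]dt$. Each element of the fiber of $J^nT/J^{n+1}T$ has a unique representative that is a homogeneous polynomial of degree $n$ in the differences $t_i-t_j$, with constant tensor coefficients. These representatives are exactly the polynomials of degree $n$ killed by $\tau=\sum_i\pa/\pa t_i$.

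The differentials and $\Phi_x$ preserve weight and commute with $\tau$. Hence the fiber of $\gr\Phi$ is the restriction of $\Phi_x$ to the kernels of $\tau$ in $\Lambda^+\g[t]$ and $\Sigma^+(G_x)$. On both complexes $\tau$ is surjective, since it is surjective on $k[t_1,\dots,t_q]$ for $q\ge1$. The claim follows from Step 3 and the five lemma.

\emph{Step 5: several diagonals.} Give $(\Lambda^+\M)^{\ot p}$ and $\Sigma^+(G)^{\ot p}$ the tensor product filtrations. On each component $T$ this is a shift of the filtration by powers of the ideal of $\Delta$. Thus $D_p/D_p'$ is the union of the complexes obtained by applying the functor $T\mapsto T^*/T^*_{Z_{p-1}}$ to the quotients $T/T(i)$.

By Lemma~\ref{lem:support}(b), the successive quotients of this union are obtained by applying the same functor to the associated graded complex. The associated graded map is $(\gr\Phi)^{\ot p}$. It is $R^{\ot p}$-linear, and by Step 4 it is a quasi-isomorphism over $U^p$. The homology of its cone is therefore supported on $Y^p\setminus U^p\subseteq\Delta\cap Z_{p-1}$. By Lemma~\ref{lem:support}(b) again, the functor makes this cone acyclic. So $\Phi$ induces a quasi-isomorphism on $D_p/D_p'$, and hence on $\overline D_p$.
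\end{proof}

In degree one, Theorem~\ref{theo:trivial} gives $\dim\M_\ab=\sum_{x\in\bs}\dim\g^x_\ab$. The surjection $\M_\ab\to\bigoplus_{x\in\bs}\g^x_\ab$ is thus bijective. By Proposition~\ref{prop:irred}, every irreducible finite-dimensional module is an evaluation module.

\begin{theo}[All extensions on a smooth curve]\label{theo:curve}
For irreducible modules $V=\bigotimes_{x\in\bx}V_x$ and $V'=\bigotimes_{x\in\bx}V'_x$, the space $\Ext^\bullet_\M(V,V')$ is a free $\rH^\bullet(\M,k)$-module of finite rank, and
\[
 \sum_{n\ge0}v^n\dim\Ext^n_\M(V,V')=h_\M(v)\prod_{x\in\bx}\ \sum_{w\in\mathcal W_x^1}v^{\ell(w)}\dim\Hom_{\g^x}(V(\mu_w)\ot V_x,V'_x).
\]
In particular, $\rH^n(\M,W)$ is finite-dimensional for every $n$ and every finite-dimensional module $W$.
\end{theo}

\begin{proof}
By Lemmas~\ref{lem:local} and~\ref{lem:GL}, $\rH^\bullet_{\bar x}(V_x^*\ot V'_x)$ is free over $\rH^\bullet_{\bar x}(k)$ on $B_x^\bullet(V_x^*\ot V'_x)$. This space is given by \eqref{eq:GL}, and it is finite-dimensional because the $\mu_w$ are distinct. Apply Theorems~\ref{theo:local-global}(c) and~\ref{theo:trivial}. The last assertion follows by induction on the length of $W$.
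\end{proof}

\section{Block decompositions}\label{sec:blocks}

Let $X$, $\Ga$ and the reductive algebra $\g$ be arbitrary again. The blocks of the category of finite-dimensional $\M$-modules correspond to the classes of irreducible modules under the equivalence relation generated by $\Ext^1\ne0$ \cite[Cor.~5.6]{NS}.

For $x\in X_0$, choose a Cartan subalgebra $\fh_x$ of $\g^x$ and a set of positive roots. Let $P_{x,\rss}$ be the weight lattice of $\g^x_\rss$. Then $P_x=(\g^x_\ab)^*\oplus P_{x,\rss}\subseteq\fh_x^*$ is the group of integral weights of $\g^x$. Put
\[
 \cP=\M_\ab^*\oplus\bigoplus_{x\in X_0}P_{x,\rss}.
\]
By Proposition~\ref{prop:irred}, the irreducible modules $V(\xi)$ are indexed by the elements $\xi\in\cP$ whose components in the $P_{x,\rss}$ are dominant. The evaluation maps are onto, so pullback along them embeds $\bigoplus_xP_x$ in $\cP$. The dominant elements of this subgroup index the evaluation modules.

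Let $\g_{[x]}$ be the sum of those $\Ga_x$-isotypic components of $\g$ whose dual type occurs in $\fm_x/\fm_x^n$ for some $n$. It is a $\g^x$-submodule of $\g$. Let $Q_x\subseteq P_x$ be the subgroup generated by its weights, and put
\[
 \cQ=\bigoplus_{x\in X_0}Q_x\subseteq\cP.
\]

\begin{theo}[Blocks]\label{theo:blocks}
The modules $V(\xi)$ and $V(\xi')$ lie in the same block if and only if $\xi-\xi'\in\cQ$.
\end{theo}

\begin{proof}
Write $\g=\bigoplus_\chi\chi\ot\g_\chi$, where $\chi$ runs over the irreducible $\Ga_x$-modules and the $\g_\chi$ are $\g^x$-modules. Then
\[
 \fn_{x,n}=\bigoplus_\chi\g_\chi\ot(\chi\ot\fm_x/\fm_x^n)^{\Ga_x}.
\]
So the irreducible $\g^x$-modules occurring in some $\fn_{x,n}$ are those occurring in $\g_{[x]}$. Let $U_x$ be the direct sum of one copy of each of them that occurs in some $(\fn_{x,n})_\ab$. A nilpotent Lie algebra is generated by any complement to its derived algebra. Hence the weights of $U_x$ generate $Q_x$.

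By Theorem~\ref{theo:kunneth}(c) and \eqref{eq:ext1}, nonisomorphic irreducible evaluation modules $V,V'$ satisfy $\Ext^1_\M(V,V')\ne0$ exactly when
\begin{equation}\label{eq:link}
 \text{they differ at a single point }x\text{, and }\Hom_{\g^x}(U_x\ot V_x,V'_x)\ne0.
\end{equation}
Note also that tensoring with $k_\la$ preserves extensions and adds $\la$ to the highest weight.

Suppose that $\xi\ne\xi'$ and $\Ext^1_\M(V(\xi),V(\xi'))\ne0$. By Theorem~\ref{theo:noneval}, we may tensor with a one-dimensional module so that both modules are evaluation modules. Then \eqref{eq:link} and Proposition~\ref{prop:tensor} give $\xi-\xi'\in Q_x$ for some $x$.

Conversely, let $\xi-\xi'\in\cQ$. We may assume that the $\M_\ab^*$-component of $\xi$ is zero. Then both modules are evaluation modules, and at each $x$ their highest weights differ by an element of $Q_x$. Proposition~\ref{prop:tensor} lets us pass from $V(\xi)$ to $V(\xi')$, one point at a time, by steps satisfying \eqref{eq:link} in one direction or the other.
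\end{proof}

\begin{cor}[Blocks on a variety]\label{cor:blocks}
Suppose that $A$ is a domain, $\dim X>0$, and $\Ga$ acts faithfully on $X$. Then $Q_x$ is the restriction to $\fh_x$ of the root lattice of $\g$, taken for a Cartan subalgebra containing $\fh_x$. The blocks are in bijection with the abelian group $\cP/\cQ$. Those consisting of modules with evaluation constituents form the subgroup $\bigoplus_{x\in X_0}P_x/Q_x$.
\end{cor}

\begin{proof}
By the normal basis theorem, every irreducible $\Ga_x$-module occurs in the fraction field of $A$. Clearing denominators by invariants, we see that it occurs in $A$. Since $\dim X>0$, the ideal $\fm_x$ contains a nonzero invariant, so the module occurs in $\fm_x$. By Krull's intersection theorem it occurs in some $\fm_x/\fm_x^n$. Thus $\g_{[x]}=\g$, which gives the description of $Q_x$. In particular $Q_x$ contains the roots of $\g^x$. So every coset of $\cQ$ contains a dominant element, and Theorem~\ref{theo:blocks} applies.
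\end{proof}

\section{Applications}\label{sec:app}

\subsection{Free orbits and multiloop algebras}

Let $\g$ be semisimple. If $\Ga_x=\{1\}$, then $(\fn_{x,n})_\ab=\g\ot\fm_x/\fm_x^2$ for $n\ge2$. Theorem~\ref{theo:kunneth} and \eqref{eq:ext1} give the following.

\begin{cor}[Free orbits]
Suppose that irreducible evaluation modules $V,V'$ differ at exactly $r$ points $x_1,\dots,x_r$, all with trivial stabilizer. Then $\Ext_\M^n(V,V')=0$ for $n<r$, and
\[
 \Ext^r_\M(V,V')\cong\bigotimes_{i=1}^r\Hom_\g(\g\ot V_{x_i},V'_{x_i})\ot(\fm_{x_i}/\fm_{x_i}^2)^*.
\]
\end{cor}

This applies to every pair of irreducible finite-dimensional modules of a twisted multiloop algebra, in any number of variables. In one variable, $\bs$ is empty and $\Ga$ acts trivially on $\rH^1_{\mathrm{dR}}(X)=k$. Theorem~\ref{theo:curve} then gives all degrees, with $K=N=E^\Ga$.

\subsection{Generalized Onsager algebras}

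Let $X=k^\times$, and let $\Ga=\{1,\sigma\}$ act on $X$ by inversion and on a simple $\g$ by an involution with fixed subalgebra $\g_0$. Then $\bs=\{\pm1\}$, and $\sigma$ acts by $-1$ on $\rH^1_{\mathrm{dR}}(X)$. Let $E^\pm$ be the eigenspaces of $\sigma$ on $E$, and let $\beta=\beta_{\pm1}:E(\g_0)\to E^+$. Since $\theta(e,e_1,e_2)=(e-\beta e_1,e-\beta e_2)$, we obtain
\[
 K\cong E(\g_0)\oplus\Ker\beta,\qquad N\cong\Coker\beta\oplus E^-.
\]
Together with Theorem~\ref{theo:curve}, this extends the formula for $\Ext^1$ in \cite[Prop.~6.15]{NS} to all degrees.

For the Onsager algebra itself, $\g=\lsl_2$ and $\g_0$ is a Cartan subalgebra. Identify $\g_0^*$ with $k$ so that the roots are $\pm1$. An irreducible module is given by scalars $a_+,a_-\in k$ at the points $\pm1$ and highest weights $m_x\in\Z_{\ge0}$, almost all zero, at the other points of $X_0$.

\begin{cor}[The Onsager algebra]
Let $V,V'$ have parameters $(a_\pm,m_x)$ and $(a'_\pm,m'_x)$. They lie in the same block exactly when $a_\pm-a'_\pm\in\Z$ and $m_x\equiv m'_x\pmod2$ for all $x$. In that case
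\[
 \sum_{n\ge0}v^n\dim\Ext^n_\M(V,V')=\frac{1+v}{1-v}\;v^{|a_+-a'_+|+|a_--a'_-|}\prod_x\ \sum_{j=|m_x-m'_x|/2}^{(m_x+m'_x)/2}v^j.
\]
Otherwise all the extension groups vanish.
\end{cor}

\begin{proof}
The statement on blocks follows from Corollary~\ref{cor:blocks}. The space $E=E^+$ is a line in degree $3$, and $E(\g_0)$ is a line in degree $1$. So $\beta=0$ and $h_\M(v)=(1+v)^2/(1-v^2)$.

At every point, $\mathcal W_x$ is the infinite dihedral group. For $x\ne\pm1$, the set $\mathcal W_x^1$ has one element of each length $j$, and $\mu_w=2j$. For $x=\pm1$ we have $\mathcal W_x^1=\mathcal W_x$, and the two elements of length $j>0$ have $\mu_w=\pm j$. Now apply Theorem~\ref{theo:curve} and the Clebsch--Gordan formula.
\end{proof}

\appendix
\section{Tensor products and the weight lattice}

For a semisimple Lie algebra, the following is \cite[Prop.~1.2]{CM} when $U$ is the adjoint module. When $U$ is faithful, it follows from \cite[Cor.~A.4]{NS}, which rests on an argument of S.~Kumar. We need it without either assumption.

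\begin{prop}\label{prop:tensor}
Let $U$ be a semisimple finite-dimensional module over a reductive Lie algebra $\fr$. Let $\sim$ be the equivalence relation on dominant integral weights generated by the pairs $(\la,\mu)$ with $\Hom_\fr(U\ot V(\la),V(\mu))\ne0$. Then $\la\sim\mu$ if and only if $\mu-\la$ lies in the group generated by the weights of $U$.
\end{prop}

\begin{proof}
Every highest weight of $U\ot V(\la)$ is $\la$ plus a weight of $U$. This proves necessity.

For the converse, replace $U$ by $U\oplus U^*$, which changes neither the relation nor the group. By induction on $m$, if $V(\mu)$ is a summand of $U^{\ot m}\ot V(\la)$, then $\la\sim\mu$.

Let $\fs$ be the sum of the simple ideals of $\fr$ that act nontrivially on $U$. Let $2\rho_\fs$ be the sum of its positive roots, and let $l$ be their number. The $\fr$-module $\fs$ embeds in $U\ot U^*\cong U^{\ot2}$. The wedge product of its positive root vectors is a highest weight vector of weight $2\rho_\fs$ in $\Lambda^l\fs\subseteq U^{\ot2l}$. Hence $\la\sim\la+2\rho_\fs$ for every dominant $\la$.

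Now write $\mu-\la=\nu_1+\dots+\nu_s$, where the $\nu_i$ are weights of $U$. Put $\la_i=\la+2n\rho_\fs+\nu_1+\dots+\nu_i$. The weights of $U$ vanish on all coroots outside $\fs$. So for large $n$, all the $\la_i$ are dominant, and so are all $\la_i+\nu$ with $\nu$ a weight of $U$. Weyl's character formula then gives $U\ot V(\la_i)\cong\bigoplus_\nu V(\la_i+\nu)$, where $\nu$ runs over the weights of $U$ with multiplicity. Therefore $\la\sim\la_0\sim\dots\sim\la_s=\mu+2n\rho_\fs\sim\mu$.
\end{proof}

\end{document}
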